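# A short proof of connectivity and genus stability for spaces of Sullivan diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** Boes and Egas Santander proved by discrete Morse theory that the spaces of Sullivan diagrams on one circle, and their genus stabilization maps, are highly connected. We deduce both theorems from one statement: in a range of dimensions, such a space is modelled by a complex that records only the order of the endpoints of arcs. The proof applies one elementary link lemma three times and treats all four variants of the spaces together. It also gives a slightly better stable range.

## 1. Introduction

Fix $m\ge1$. Let $X_g$ be the space of Sullivan diagrams of genus $g$ with one outgoing circle and $m$ incoming circles or punctures. There are four variants, denoted as follows in [BE].

| | enumerated | unenumerated |
|---|---|---|
| parametrized | $\widetilde{\mathscr{SD}}_{g,m}$ | $\mathscr{SD}_{g,m}$ |
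| unparametrized (punctures) | $\widetilde{\mathscr{SD}}{}_g^m$ | $\mathscr{SD}_g^m$ |

Sullivan diagrams model Bödigheimer's harmonic compactification of moduli space [EK]. Adding a handle gives a stabilization map $\varphi\colon X_g\to X_{g+1}$.

### Known results

Put $\mu=m-1$ if the variant is unenumerated and $m$ is odd, and $\mu=m-2$ otherwise. The main results of Boes and Egas Santander are the following [BE, Theorems 4.1 and 4.2].

**Theorem A.** *For $g\ge0$ and $m\ge1$, the space $X_g$ is $\mu$-connected.*

**Theorem B.** *For $g\ge0$ and $m>2$, the map $\varphi\colon X_g\to X_{g+1}$ is $(g+\mu)$-connected.*

Their proof encodes diagrams by weighted permutations and analyses the face maps case by case. It then builds a discrete Morse matching from "fans", builds a different one from recursively defined "sentences" for the enumerated variants, and extends both by "fences". Each matching must be proved acyclic. A separate computation of fundamental groups converts homology into homotopy. Boes's thesis [B] also studies these spaces. I know of no proof of Theorems A and B by another method.

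### What is new

A Sullivan diagram is a system of arcs in a surface, up to homeomorphism. Its *pattern* records only the order of the endpoints on the boundary. The *excess* of a pattern is the number of arcs minus the number of incoming circles or punctures they meet. The patterns of excess at most $e$ form a complex $P_{\le e}$, which does not depend on $g$.

**Main Theorem.** *In each variant, for $m\ge1$ and $0\le e\le g$, there is an $(e+m-1)$-connected inclusion $\iota_g\colon P_{\le e}\to X_g$, and $\varphi\iota_g=\iota_{g+1}$ on $P_{\le e}$.*

The case $e=0$ gives Theorem A. The case $e=g$ gives the following.

**Theorem B′.** *In each variant, for $g\ge0$ and $m\ge1$, the map $\varphi\colon X_g\to X_{g+1}$ is $(g+m-1)$-connected.*

This contains Theorem B, removes the hypothesis $m>2$, and gains one degree whenever $\mu=m-2$.

The proof needs no Morse matching, no formula for the face maps and no separate argument for $\pi_1$. It uses no lemma of [BE] and no connectivity theorem for arc complexes. Its inputs are the standard description of the spaces by arcs, the classification of surfaces, and textbook homotopy theory.

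### Credit for the methods

Lemma 2 is a semi-simplicial form of the usual bad simplex argument; see [HV, §2.1] and [SW, Remark 3.17]. Lemma 3 is a mild extension of the theorem of Farmer [F] and Björner–Wachs [BW] on injective words; compare the short proofs in [RW, G]. The 2-skeleta of the complexes $W(1,m)$ in that lemma already occur in the $\pi_1$ computation of [BE].

Comparing all arc systems with the nonseparating ones goes back to Harer [H]; see also [W, §4]. Here that comparison is made directly in the quotient by the mapping class group, where nonseparating systems are purely combinatorial.

## 2. Arc systems and patterns

Fix one of the four variants. A *complex* means a semi-simplicial set or its realization.

### Pieces

A *piece* is a compact connected oriented surface $R$ with the following boundary data.

* There are $k\ge0$ boundary circles called *holes*. In the parametrized variants each hole has one marked point. In the enumerated variants the holes have distinct labels.
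* The other boundary circles contain pairwise disjoint open intervals of two kinds: $t\ge1$ linearly ordered *sources*, and $u\ge0$ *slots*.

A homeomorphism of $R$ is *admissible* if it preserves the orientation, the set of marked points and the labels, and fixes every boundary point outside the sources, slots and holes.

An *arc system* is a finite set of disjoint properly embedded arcs. Each arc starts on a source and ends on a slot or at an unmarked point of a hole. The arcs are ordered by their starting points. Systems are taken up to admissible homeomorphism.

The *regions* of a system are the components of the surface cut along it. The system is *nonseparating* if it has only one region. Let $N(R)$ be the complex whose $n$-simplices are the nonseparating systems of $n+1$ arcs. Here and below, the face map $d_i$ deletes the $i$-th arc.

### Sullivan diagrams

Let $S_g$ be the piece of genus $g$ with $m$ holes and one further boundary circle, which consists of a base point and one source. Two arcs are *parallel* if they cut off a rectangle containing neither the base point nor a marked point.

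The $n$-simplices of $X_g$ are the systems of $n+1$ arcs in $S_g$, no two of them parallel. Parallel arcs separate, so $N(S_g)\subseteq X_g$. The map $\varphi$ adds a handle to the region containing the base point.

This description is due to Kaufmann [K]; see [WW, Remark 2.15]. The appendix recalls its translation into fat graphs for all four variants.

### Patterns

A *pattern* on a piece $R$ is a finite set of abstract arcs with distinct endpoints, placed on $\partial R$ as above. Only the endpoints of each arc are specified. Patterns are taken up to admissible homeomorphisms of $\partial R$, defined by the same conditions as before.

Thus a pattern records the linear order of the endpoints on each source, slot and marked hole, and their cyclic order on each unmarked hole. The nonempty patterns form a complex $P$ that depends only on $t$, $u$ and $k$. In the Main Theorem, $(t,u,k)=(1,0,m)$.

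Call an arc *lonely* if it ends on a hole that no other arc meets. Write $|\sigma|$ for the number of arcs of $\sigma$, and define its *excess* by
$$\operatorname{ex}(\sigma)=|\sigma|-\#\{\text{holes met by }\sigma\}.$$
Deleting a lonely arc preserves the excess, and deleting any other arc lowers it by one. So the patterns of excess at most $e$ form a subcomplex $P_{\le e}$.

We use two standard facts about cutting a compact connected oriented surface along an arc.

**(C1)** If the arc joins different boundary circles, the result is connected and has the same genus.

**(C2)** If the arc joins a circle to itself, then either the result is connected and the genus drops by one, or there are two components and the total genus is unchanged. In positive genus, any two distinct points on a boundary circle are joined by an arc of the first kind.

**Lemma 1.** *Let $R$ be a piece of genus $h$. Taking patterns identifies $N(R)$ with a subcomplex of $P$ that contains $P_{\le h}$ and is closed under adding lonely arcs.*

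*Proof.* Suppose that nonseparating systems $\sigma$ and $\sigma'$ have the same pattern. An admissible homeomorphism of $\partial R$ matching their endpoints extends to an orientation-preserving homeomorphism between regular neighbourhoods of $\partial R\cup\sigma$ and $\partial R\cup\sigma'$, taking $\sigma$ to $\sigma'$. The two complementary surfaces are connected, with the same Euler characteristic and the same number of boundary circles. By the classification of surfaces, the homeomorphism extends over them. So $N(R)\to P$ is injective.

Now let $\sigma$ be nonseparating, possibly empty. A hole missed by $\sigma$ is a boundary circle of its region, disjoint from the sources. By (C1), we can join it to any unused source point without disconnecting the region or changing its genus. So lonely arcs can always be added.

To realize a pattern of excess $e\le h$, first draw one of its arcs to each hole that it meets. The region still has genus $h$. Then draw the remaining $e$ arcs one at a time. By (C1) and (C2), each can be chosen not to separate as long as the genus is positive, and each lowers the genus by at most one. ∎

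## 3. The link lemma

A map is *$d$-connected* if, for all base points, it is bijective on $\pi_i$ for $i<d$ and surjective on $\pi_d$. This is no condition when $d<0$. A space is $(-1)$-connected if it is nonempty, and every space is $d$-connected for $d\le-2$.

The join of an $a$-connected and a $b$-connected complex is $(a+b+2)$-connected. If a $d$-connected map $A\to B$ extends over the cone on $A$, then $B$ is $d$-connected.

We call the $n+1$ vertex positions of an $n$-simplex its *arcs*, in any complex.

**Lemma 2.** *Let $K$ be a complex. Suppose that each arc of each simplex is declared good or bad, in such a way that*

* *deleting any arc leaves the remaining good arcs good, and*
* *deleting a good arc leaves the bad arcs bad.*

*Let $K_0$ be the subcomplex of simplices with no bad arc. Call a simplex $c$ a* core *if all its arcs are bad. Let $L(c)$ be the complex whose $n$-simplices are the simplices of $K$ that have $n+1$ good arcs and whose bad arcs span the face $c$. Its face maps delete good arcs.*

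*If $L(c)$ is $(d-|c|)$-connected for every core $c$, then $K_0\to K$ is $d$-connected.*

*Proof.* By the first condition, the simplices with at most $p$ bad arcs form a subcomplex $K_p$. By the second, the bad arcs of any simplex outside $K_0$ span a core.

Write each simplex as the join of its bad face and its good face. For each core $c$ with $p$ arcs, this gives a map
$$\bigl(\Delta^{p-1}*L(c),\ \partial\Delta^{p-1}*L(c)\bigr)\longrightarrow(K_p,K_{p-1}).$$
The open cells of the left-hand pair correspond bijectively to the simplices with bad face $c$. Hence $K_p$ is obtained from $K_{p-1}$ by attaching these pairs, one for each such $c$.

The space $\Delta^{p-1}*L(c)$ is contractible. The subspace $\partial\Delta^{p-1}*L(c)$ has connectivity at least $(p-3)+(d-p)+2=d-1$. So each inclusion $K_{p-1}\to K_p$ is $d$-connected, and therefore so is $K_0\to K$. ∎

## 4. Three applications of the link lemma

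### Patterns of excess zero

A pattern has excess zero exactly when all its arcs are lonely. So $P_{\le0}$ does not depend on the slots, and we denote it by $W(t,k)$.

Regard the holes as letters and read them off along each source. A simplex of $W(t,k)$ is then a list of $t$ words, not all empty, in an alphabet of $k$ letters, with no letter used twice in the list. In the unenumerated variants only the lengths of the words matter, and these sum to at most $k$.

**Lemma 3.** *The complex $W(t,k)$ is $(k-2)$-connected. In the unenumerated variants, $W(1,k)$ is $(k-1)$-connected for odd $k$.*

*Proof.* In the enumerated variants we use induction on $k$, the case $k=0$ being vacuous. Fix a letter $x$. If $x$ occurs in a list other than as the first letter of the first word, declare $x$ and all letters before it in the list bad. All other letters are good. Both conditions of Lemma 2 hold.

The subcomplex $K_0$ is the cone on $W(t,k-1)$ with apex $x$. The last letter of a core $c$ is $x$, lying in the $i$-th word, say. The good letters are those placed after it, so
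$$L(c)\cong W(t-i+1,\ k-|c|).$$
This is $(k-2-|c|)$-connected by induction. Lemma 2 with $d=k-2$ gives the claim.

In the unenumerated variants, $W(t,k)$ is the $(k-1)$-skeleton of $W(t,\infty)=\bigcup_jW(t,j)$. Prefixing a letter to the first word extends the identity of $W(t,\infty)$ over its cone. So $W(t,\infty)$ is contractible, and its $(k-1)$-skeleton is $(k-2)$-connected.

Finally, let $t=1$ and let $k$ be odd. For $k=1$ the complex is a point. For $k\ge3$ it is simply connected and has one cell in each dimension $0,\dots,k-1$. The boundary of the top cell has coefficient $\sum_{i=0}^{k-1}(-1)^i=1$. Thus $H_{k-1}=0$, and $\pi_{k-1}=0$ by the Hurewicz theorem. ∎

### Nonseparating systems

**Lemma 4.** *Let $R$ be a piece of genus $h$ with $k$ holes.*

1. *For $0\le e\le h$, the inclusion $P_{\le e}\to N(R)$ is $(e+k-1)$-connected.*
2. *If $R$ has a slot, then $N(R)$ is $(h+k-2)$-connected.*

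*Proof.* (1) View $N(R)$ inside $P$ by Lemma 1. In a simplex of excess greater than $e$, declare the non-lonely arcs bad. All other arcs are good.

Deleting an arc never raises the excess and keeps lonely arcs lonely. Deleting a lonely arc changes neither the excess nor the loneliness of the other arcs. So both conditions of Lemma 2 hold, and $K_0=P_{\le e}$.

A core $c$ has excess greater than $e$, so it meets $j\le|c|-e-1$ holes. Its starting points cut the sources into $t+|c|$ intervals. Since lonely arcs can be added freely,
$$L(c)\cong W(t+|c|,\ k-j).$$
By Lemma 3, this has connectivity at least $k-j-2\ge(e+k-1)-|c|$. Apply Lemma 2.

(2) For $h=0$ this follows from (1) and Lemma 3. Let $h\ge1$ and fix a slot. To any pattern, add an arc that starts before all others on the first source and ends before all others on that slot. This operation raises the excess by one and commutes with deleting the old arcs. Since $P_{\le h}\subseteq N(R)$, it extends the inclusion $P_{\le h-1}\to N(R)$ over the cone. That inclusion is $(h+k-2)$-connected by (1), so $N(R)$ is $(h+k-2)$-connected. ∎

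### All systems

**Lemma 5.** *The inclusion $N(S_g)\to X_g$ is $(g+m-1)$-connected.*

*Proof.* Declare an arc bad if its two sides lie in different regions. Deleting an arc can only merge regions, and deleting a good arc only reglues one region to itself. So both conditions of Lemma 2 hold. Since $S_g$ is connected, $K_0=N(S_g)$.

Fix a representative of a core $c$. Each region $R$ of $c$ is a piece, as follows.

* Its sources are the intervals in $R$ into which $c$ cuts the source of $S_g$.
* Its holes are the holes of $S_g$ in $R$ that $c$ misses.
* Its slots are the intervals in $R$ into which the other holes are cut by $c$ and the marked points.

Every region borders an arc of $c$, so it has at least one source and one slot. Write $h_R$ for its genus and $k_R$ for its number of holes.

We first identify $L(c)$. The systems whose set of bad arcs is $c$ are obtained by adding a nonseparating system, possibly empty, in each region. This creates no parallel pair, because two parallel arcs are both bad.

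An admissible homeomorphism between two such systems preserves $c$. It respects the order along the source and the orientation, so it preserves each arc of $c$, with its direction and its two sides. After an adjustment near $c$, it fixes $c$ pointwise. It then amounts to an admissible homeomorphism of each region, and these can be chosen independently. Therefore $L(c)$ is homeomorphic to the join of the complexes $N(R)$. By Lemma 4(2), its connectivity is at least
$$\sum_R(h_R+k_R)-2 .$$

It remains to estimate this sum. Suppose that $c$ meets $j$ holes, so that $\sum_Rk_R=m-j$. Cut $S_g$ first along one arc of $c$ to each of these holes. By (C1), the result is connected and has genus $g$.

Each of the other $|c|-j$ cuts lowers the total genus by at most one. At least one of them separates, because $c$ has more than one region, and by (C2) that cut preserves the total genus. Hence $\sum_Rh_R\ge g-(|c|-j-1)$, and
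$$\sum_R(h_R+k_R)-2\ \ge\ (g+m-1)-|c|.$$
Apply Lemma 2. ∎

## 5. Proofs of the theorems

**Proof of the Main Theorem.** Let $\iota_g$ be the composite
$$P_{\le e}\longrightarrow N(S_g)\longrightarrow X_g .$$
The first map is $(e+m-1)$-connected by Lemma 4(1), and the second is $(g+m-1)$-connected by Lemma 5. As $e\le g$, the composite is $(e+m-1)$-connected.

Adding a handle keeps a nonseparating system nonseparating and does not change its pattern. So $\varphi\iota_g=\iota_{g+1}$ by Lemma 1. ∎

**Proof of Theorem A.** Take $e=0$. The map $W(1,m)\to X_g$ is $(m-1)$-connected, so it is surjective on $\pi_i$ for $i\le\mu$. Its domain is nonempty and is $\mu$-connected by Lemma 3. ∎

**Proof of Theorems B′ and B.** Take $e=g$. The maps $\iota_g$ and $\varphi\iota_g=\iota_{g+1}$ on $P_{\le g}$ are both bijective on $\pi_i$ for $i<g+m-1$ and surjective for $i=g+m-1$. Hence the same holds for $\varphi$. This is Theorem B′, and Theorem B follows because $\mu\le m-1$. ∎

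**Example.** Consider two unenumerated punctures and $g\ge1$. Then $P_{\le1}\to X_g$ is 2-connected. Write patterns as words in the two holes, up to renaming the letters. The complex $P_{\le1}$ has one vertex, two edges $\alpha=ab$ and $\beta=aa$, and three triangles $aab$, $abb$ and $aba$. The triangles give the relations $\beta\alpha=\alpha$, $\alpha\beta=\alpha$ and $\alpha^2=\beta$. So $\pi_1(\mathscr{SD}_g^2)\cong\mathbb Z/2$, in agreement with [BE, Proposition 5.1].

## Appendix. Fat graphs and arcs

We recall the standard translation between the two descriptions of $X_g$ ([K], [WW, Remark 2.15]).

In the graph description, an $n$-simplex is represented by a fat graph with vertices of valence at least three. One boundary cycle is an embedded circle with $n+1$ edges and carries one leaf. In the parametrized variants each other boundary cycle also carries one leaf, and in the enumerated variants these cycles are labelled. Graphs are identified under collapses of inner, non-loop edges off the circle. The face $d_i$ collapses the $i$-th edge of the circle.

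Thicken the graph to obtain $S_g$, with the leaves giving the base point and the marked points. In [BE] unmarked holes are shrunk to punctures, which makes no difference here. The $n+1$ arcs crossing the thickened edges of the circle run from the source to the holes. Their regions are the thickenings of the components left after removing those edges, called ghost surfaces in [BE]. Conversely, an arc system gives a graph: choose a spine for each region, with one leg to each source interval and one leaf at each marked point of a hole, and attach the legs to a circle. The two source intervals next to the base point count as one.

Two connected fat graphs with labelled leaves are related by collapses and expansions of inner, non-loop edges exactly when their thickenings are homeomorphic, respecting orientation and leaves. This is the classical connectedness of the ribbon graph model of moduli space; see [WW, §2]. Applied to each region, it shows that the two constructions are mutually inverse on equivalence classes.

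An unmarked rectangular region corresponds to a bivalent vertex on the circle, so the valence condition says that no two arcs are parallel. Collapsing an edge of the circle deletes the corresponding arc. Finally, the stabilization map of [BE] raises the genus of the ghost surface at the vertex carrying the leaf of the circle, which is the region containing the base point.
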